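\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\ }

\begin{document}

\title{An Algebraic Cotangent Bundle Slice Theorem\\ at Arbitrary Momentum}
\author{Claude}
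\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study symplectic tubes for proper cotangent-lifted actions of a Lie group $G$. We prove a constructive slice theorem that holds at every point, whatever its momentum and isotropy, when $G$ is compact, has a reductive Lie algebra, or is a group of Euclidean motions. It contains Schmah's theorem for fully isotropic momenta. Unlike the tubes of Rodr\'{\i}guez-Olmos and Teixid\'o-Rom\'an, ours require no differential equation to be solved. For a linear action of a compact group, the tube is an algebraic map.

The principal new ingredient is a factorisation of rational matrix functions, which turns a complex polarisation into real equivariant Darboux coordinates. We also obtain an algebraic equivariant Weinstein splitting of the dual of a reductive Lie algebra. Finally, we show that algebraic tubes for all nilpotent groups would give algebraic Darboux coordinates for all polynomial symplectic forms.
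\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the structure of a cotangent bundle $T^*Q$ near an orbit of a proper cotangent-lifted action of a Lie group $G$. The motivation comes from mechanics, where one wants coordinates adapted to a symmetry, but the questions treated here are geometric.

The Hamiltonian slice theorem \cite{Marl85,GS84,BL97} identifies a neighbourhood of the orbit with a model in which the action, the symplectic form and the momentum map are all in normal form. The identification is called a symplectic tube. Its existence is proved by a deformation argument, which suffices for qualitative work. To write a given Hamiltonian in the model, however, one needs the tube itself.

Schmah \cite{Sch07} constructed a tube for cotangent-lifted actions, up to a Riemannian exponential on $Q$, around points whose momentum $\mu$ satisfies $G_\mu=G$. For a semisimple group this means $\mu=0$. Perlmutter, Rodr\'{\i}guez-Olmos and Sousa-Dias \cite{PRS08} described the symplectic normal space for every $\mu$. Schmah and Stoica \cite{SS15} found a tube for free actions of $SO(3)$, and a scheme for computing finite jets of tubes for other groups. The most general result we know is that of Rodr\'{\i}guez-Olmos and Teixid\'o-Rom\'an \cite{RT17}. For all $G$ and $\mu$, they build a tube for $T^*Q$ out of a tube for $T^*G$. The latter is defined by the flow of a Moser vector field, so their construction is explicit only up to a nonlinear differential equation. They obtain formulas for $SO(3)$ and $SL(2,\R)$.

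Our main result, Theorem \ref{main}, goes further in three respects. First, it removes Schmah's restriction on the momentum for every group with reductive Lie algebra, hence for every compact group, and also for the Euclidean groups. Second, it eliminates the differential equation of \cite{RT17} for these groups. No flow or integral has to be computed, only the solutions of finitely many equations in finitely many unknowns. Third, for semialgebraic matrix groups these equations are polynomial. Thus a linear action of a compact group has an \emph{algebraic} tube around every point of $T^*Q$ (Corollary \ref{linear}). This does not follow from Moser's method, since the flow of an algebraic vector field is usually transcendental. We do not treat all momenta of all Lie groups, and Proposition \ref{nilpotent} shows what an algebraic theorem of that generality would entail.

Section \ref{prelim} collects background. In Section \ref{frames} we isolate the part of the problem that depends only on $G$ and $\mu$, the construction of a \emph{frame}, and show that it can be done in stages. In Section \ref{blocks} we carry out two kinds of stage and show that they suffice for the groups above. The second kind, Proposition \ref{elliptic}, is the heart of the article. Section \ref{slice} contains the slice theorem and ends with an example, which gives tubes in radicals for $SU(3)$.

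\head{Some assumptions and notation:} Manifolds are finite-dimensional, groups act on the left, and fraktur letters denote Lie algebras and their subspaces. The annihilator of a subspace $W$ is $W^\circ$. For $\mu\in\g^*$ we write $\omega_\mu(\xi,\eta)=\la\mu,[\xi,\eta]\ra$. The kernel of this form is $\g_\mu$.

\section{Preliminaries}\label{prelim}

Nothing in this section is new. A general reference for the symplectic material is \cite{OR04}.

\head{Constructive and Algebraic Maps} We call a germ of a map \emph{constructive} if it is obtained in finitely many steps of the following kinds: rational operations; the group operations, $\Ad$, and the Lie exponential and its derivative; and the solution of a finite system of equations, built from maps already obtained, with invertible Jacobian.

We call a map \emph{algebraic} if it is a Nash map, that is, real analytic with semialgebraic graph. Each component then satisfies a nontrivial polynomial equation with polynomial coefficients. Algebraic germs are closed under composition and differentiation, and the inverse and implicit function theorems hold for them \cite[\S\S2.9, 8.1]{BCR98}. A \emph{semialgebraic matrix group} is a semialgebraic subgroup of some $GL(n,\R)$. Compact matrix groups and connected semisimple matrix groups are examples.

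\head{The Model Space} Let $G$ act properly on a symplectic manifold with equivariant momentum map $J$. Fix a point $z$, and let $\mu=J(z)$ and $H=G_z$. Choose an $H$-invariant splitting
\begin{equation}\label{E:split}
\g=\fr h\oplus\fr m\oplus\q,\qquad \g_\mu=\fr h\oplus\fr m,
\end{equation}
and use it to embed $\fr h^*$ and $\fr m^*$ in $\g^*$. For a symplectic $H$-module $(N,\omega_N)$, define $J_N:N\to\fr h^*$ by $\la J_N(v),\eta\ra=\frac12\omega_N(\eta\cdot v,v)$. The space $Y=G\times_H(\fr m^*\oplus N)$ carries a two-form whose pull-back to $G\times(\fr m^*\oplus N)$, with coordinates $(g,\rho,v)$, is
\begin{equation}\label{E:model}
-d\la\mu+\rho+J_N(v),\,g^{-1}dg\ra+\omega_N .
\end{equation}
This form is symplectic near the orbit of $[e,0,0]$, and the symplectic normal space at that point is $N$. A \emph{symplectic tube} around $z$ is a $G$-equivariant symplectomorphism from an invariant neighbourhood of $[e,0,0]$ onto a neighbourhood of $z$, sending $[e,0,0]$ to $z$.

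\head{Cotangent-Lifted Actions} We identify $T^*G$ with $G\times\g^*$ by left translation, so that its symplectic form is $-d\la\nu,g^{-1}dg\ra$. Let $G$ act properly on $Q$. Let $z\in T_q^*Q$, let $K=G_q$, and let $\mu$ and $H$ be as above. Choose a $K$-invariant metric near $q$, and put
\[
A=(\g\cdot q)^\perp,\qquad \alpha=z|_A,\qquad s(g,a)=g\cdot\exp_qa .
\]
The group $K$ acts on $T^*(G\times A)=G\times\g^*\times A\times A^*$ by the lift of $k\cdot(g,a)=(gk^{-1},k\cdot a)$. The momentum map is
\[
J_K(g,\nu,a,\beta)=-\nu|_{\fr k}+a\diamond\beta,\qquad\text{where }\la a\diamond\beta,\xi\ra=\la\beta,\xi\cdot a\ra .
\]

\begin{proposition}[{\cite[Section 4]{Sch07}}]\label{unroll}
We have $\mu|_{\fr k}=0$ and $H=G_\mu\cap K_\alpha$. On the part of $J_K^{-1}(0)$ where $a$ is small, the formula
\[
\la\Pi(g,\nu,a,\beta),\,T_{(g,a)}s\,(g\xi,\dot a)\ra=\la\nu,\xi\ra+\la\beta,\dot a\ra
\]
defines a $G$-equivariant, $K$-invariant map $\Pi$ into $T^*Q$. It pulls the canonical form of $T^*Q$ back to the restriction of the canonical form of $T^*(G\times A)$, and $\Pi(e,\mu,0,\alpha)=z$.
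\end{proposition}

In the notation of \cite{Sch07}, $\Pi$ is $T^*s^{-1}\circ\varphi$.

\head{Semisimple Lie Algebras} Every element $x$ of a real semisimple Lie algebra $\s$ has a unique \emph{real Jordan decomposition} $x=x_e+x_h+x_n$. The three parts commute, $\ad x_e$ is semisimple with imaginary eigenvalues, $\ad x_h$ is semisimple with real eigenvalues, and $\ad x_n$ is nilpotent. An automorphism fixing $x$ fixes each part.

By the Jacobson--Morozov theorem, there are $h,f\in\s$ with $[h,x_n]=2x_n$, $[h,f]=-2f$ and $[x_n,f]=h$. Moreover, any $h\in[x_n,\s]$ with $[h,x_n]=2x_n$ belongs to exactly one such triple \cite[Ch.~VIII, \S11]{Bou}. We allow the zero triple. If a compact group of automorphisms fixes $x_n$, then averaging $h$ produces a triple fixed by that group.

\section{Frames and their composition}\label{frames}

In this section and the next we fix $\mu\in\g^*$ and a compact subgroup $C\subset G_\mu$, which acts on $G$ by conjugation.

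A \emph{block} is a $C$-invariant subspace $\q\subset\g$ on which $\omega_\mu$ is nondegenerate. Put $S_\q=\mu+\q^\circ$. A \emph{frame} for $\q$ is the germ at $(\mu,0)$ of a $C$-equivariant analytic map $E:S_\q\times\q\to G$ such that $E(\nu,0)=e$, the derivative $\partial_\lambda E(\mu,0)$ is the inclusion of $\q$ in $\g$, and
\begin{equation}\label{E:frame}
d\la\nu,\,dE\,E^{-1}\ra=\lambda^*\omega_\mu .
\end{equation}
Here $(\nu,\lambda)$ are the coordinates on $S_\q\times\q$, the differential is taken in both, and $\omega_\mu$ is viewed as a constant two-form on $\q$.

When $\q$ is a complement to $\g_\mu$, Equation \ref{E:frame} is the Tube Condition of \cite{SS15}, and the map $\Theta$ below is a simple $G$-tube in the sense of \cite{RT17}. Allowing smaller blocks will let us proceed in stages.

\begin{lemma}\label{theta}
Let $E$ be a frame. The map $\Theta(g,\nu,\lambda)=(gE,\Ad_E^*\nu)$ pulls the canonical form of $T^*G$ back to $-d\la\nu,g^{-1}dg\ra-\lambda^*\omega_\mu$. For $\eta\in\fr c$,
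\begin{equation}\label{E:moment}
\la\Ad_E^*\nu,\eta\ra=\la\nu,\eta\ra+\tfrac12\omega_\mu([\eta,\lambda],\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta=\la\nu,dE\,E^{-1}\ra$. The canonical one-form pulls back to $\la\nu,g^{-1}dg\ra+\vartheta$, which gives the first claim. Since $E$ is equivariant, $\vartheta$ is $C$-invariant and $i_\eta\vartheta=\la\nu,\eta-\Ad_E\eta\ra$. By Cartan's formula,
\[
d\,i_\eta\vartheta=-i_\eta\,d\vartheta=-\tfrac12\,d\,\omega_\mu([\eta,\lambda],\lambda).
\]
So the two sides of Equation \ref{E:moment} differ by a constant, and they agree at $\lambda=0$.
\end{proof}

Our frames will first appear in parametric form.

\begin{lemma}\label{param}
Let $X$ and $W$ be $C$-modules. Let $F:S_\q\times X\to G$ and $\Lambda:S_\q\times X\to W$ be equivariant analytic germs with $F(\nu,0)=e$ and $\Lambda(\nu,0)=0$. Suppose that their derivatives along $X$ at $(\mu,0)$ are isomorphisms $F':X\to\q$ and $\Lambda':X\to W$, and that $d\la\nu,dF\,F^{-1}\ra$ is the pull-back by $\Lambda$ of a constant two-form. Then
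\[
E\bigl(\nu,\,F'\Lambda'^{-1}\Lambda(\nu,x)\bigr)=F(\nu,x)
\]
defines a frame. It is constructive, or algebraic, if $F$ and $\Lambda$ are.
\end{lemma}

\begin{proof}
The map $(\nu,x)\mapsto(\nu,F'\Lambda'^{-1}\Lambda(\nu,x))$ is an equivariant local diffeomorphism taking $(\nu,0)$ to $(\nu,0)$. Hence $E$ is well defined and equivariant, $E(\nu,0)=e$, and $\partial_\lambda E(\mu,0)$ is the inclusion. The left side of Equation \ref{E:frame} is the pull-back by $\lambda$ of some constant form on $\q$. Restricting to $\nu=\mu$ and applying the Maurer--Cartan equation at $\lambda=0$ shows that this form is $\omega_\mu$.
\end{proof}

For a block $\q$, let $G(\q)$ be the closed subgroup of $G$ whose coadjoint action preserves $S_\q$. It contains $C$, and its Lie algebra is
\[
\g(\q)=\{\xi\in\g\mid[\xi,\q]\subset\q\cap\ker\mu\}.
\]

\begin{lemma}[Frames in stages]\label{stages}
Let $\q_1$ and $\q_2\subset\g(\q_1)$ be blocks with frames $E_1$ and $E_2$, and suppose that $E_2$ takes values in $G(\q_1)$. Then $\q_1\oplus\q_2$ is a block with frame
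\[
E(\nu,\lambda_1+\lambda_2)=E_2(\nu,\lambda_2)\,E_1(\nu',\lambda_1),\qquad \nu'=\Ad^*_{E_2(\nu,\lambda_2)}\nu .
\]
\end{lemma}

\begin{proof}
The two blocks are $\omega_\mu$-orthogonal, so their sum is direct and is a block. If $\nu\in S_{\q_1\oplus\q_2}=S_{\q_1}\cap S_{\q_2}$ then $\nu'\in S_{\q_1}$, so $E$ is defined. We have
\[
\la\nu,dE\,E^{-1}\ra=\la\nu,dE_2\,E_2^{-1}\ra+\la\nu',dE_1\,E_1^{-1}\ra,
\]
whose differential is $\lambda_2^*\omega_\mu+\lambda_1^*\omega_\mu=(\lambda_1+\lambda_2)^*\omega_\mu$. Equivariance and the conditions at $\lambda=0$ follow from those for $E_1$ and $E_2$.
\end{proof}

\section{The construction of frames}\label{blocks}

We construct frames for two kinds of block, and then decompose a complement to $\g_\mu$ into blocks of these kinds.

\head{Real Blocks} We call a block $\q$ \emph{real} if it contains a $C$-invariant subspace $\n$ with
\[
[\n,\n]\subset\n^\omega\subset\n,
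\]
where $\n^\omega$ is the $\omega_\mu$-orthogonal of $\n$ in $\q$. The next proposition adapts two familiar ideas: Darboux coordinates from a real polarisation \cite{Ped88}, and the description of a Slodowy slice as a reduced space \cite{GG02}.

\begin{proposition}\label{real}
Let $\q$ be a real block contained in the Lie algebra of a closed subgroup $G'\supset C$. Then $\q$ has a constructive frame with values in $G'$. If $G'$ is a semialgebraic matrix group and $\n$ consists of nilpotent matrices, the frame can be taken to be algebraic.
\end{proposition}

\begin{proof}
Let $\fr y$ be a $C$-invariant complement to $\n$ in $\q$. Let $\chi:\g'\to G'$ be a $C$-equivariant analytic germ with $\chi(0)=e$ and derivative the identity. In general we take $\chi=\exp$. In the semialgebraic case we take the local inverse of $g\mapsto\pi(g-1)$, where $\pi$ is a $C$-equivariant linear projection of the matrix algebra onto $\g'$.

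For $(\xi,\eta)\in X=\n\oplus\fr y$, put $F=\exp(\xi)\chi(\eta)$. The form
\[
d(\exp\xi)\exp(-\xi)=\sum_{k\ge0}\frac{(\ad\xi)^k\,d\xi}{(k+1)!}
\]
takes values in $\n$, on which every $\nu\in S_\q$ agrees with $\mu$. The terms with $k\ge2$ are annihilated by $\mu$, because $[\n,\n]\subset\n^\omega$. Therefore
\[
\la\nu,dF\,F^{-1}\ra=\la\mu,d\xi\ra+\tfrac12\omega_\mu(\xi,d\xi)+\la p,d\eta\ra,
\]
where $p=p(\nu,\xi,\eta)\in\fr y^*$ is defined by $\la p,d\eta\ra=\la\Ad^*_{\exp\xi}\nu,\,d\chi\,\chi^{-1}\ra$. The differential of the right side is the pull-back of a constant form by
\[
\Lambda=(\xi+\n^\omega,\ \eta,\ p-\mu|_{\fr y})\in(\n/\n^\omega)\oplus\fr y\oplus\fr y^* .
\]
We have $\Lambda(\nu,0)=0$ and $F'(\xi,\eta)=\xi+\eta$.

Suppose $\Lambda'(\xi,\eta)=0$. Then $\eta=0$, $\xi\in\n^\omega$ and $\omega_\mu(\xi,\fr y)=0$. So $\xi$ is orthogonal to $\q$, and $\xi=0$. As $\dim\n^\omega=\dim\fr y$, the map $\Lambda'$ is an isomorphism, and Lemma \ref{param} applies. In the semialgebraic case, $\chi$ is algebraic and $\exp\xi$ is a polynomial in $\xi$.
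\end{proof}

\head{Elliptic Blocks} Real blocks cannot suffice. For $G=SU(2)$, $\mu\neq0$ and $C=G_\mu$, the plane $\g/\g_\mu$ has no invariant line. There is an invariant complex polarisation, but the preceding formulas applied to it take values in the complexified group. We get around this by introducing a spectral parameter $t$. We use the polarisation in the upper half of the $t$-plane and its conjugate in the lower half.

Let $\s\subset\g$ be a $C$-invariant semisimple subalgebra, with Killing form $\kappa$. Define $x\in\s$ by $\mu|_\s=\kappa(x,\cdot)$, and let $x=x_e+x_h+x_n$ be its real Jordan decomposition. The \emph{elliptic block} of $\s$ is
\[
\q=[x_e,\s].
\]
Its $\kappa$-orthogonal complement is the centraliser $\fr l$ of $x_e$ in $\s$. For real $r$, let $\s_r\subset\s_\CC$ be the $ir$-eigenspace of $\ad x_e$, and let $\fr p=\bigoplus_{r>0}\s_r$. Then $\fr p$ is a nilpotent subalgebra, $\kappa(\fr l,\fr p)=0$, and $Z\mapsto Z+\bar Z$ is a real isomorphism from $\fr p$ to $\q$.

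Consider the operator $T=(\ad x_e)^{-1}\ad x$ on $\fr p$. On $\s_r$ it equals $1+(ir)^{-1}\ad(x_h+x_n)$, so \emph{its eigenvalues have real part $1$}. In particular $\ad x$ is invertible on $\q$. Since $\omega_\mu(\xi,\eta)=\kappa([x,\xi],\eta)$ on $\s$, the space $\q$ is indeed a block.

For $\nu\in S_\q$ we have $\nu|_\s=\kappa(y,\cdot)$ with $y\in\fr l$. Our parameters will be $(y,Z)\in\fr l\times\fr p$, close to $(x,0)$. Put
\[
L(t)=y+t^2x_e,\qquad \Delta(t)=\det\bigl(t^2+(\ad x_e)^{-1}\ad y\,|_{\fr p}\bigr).
\]
The monic polynomial $\Delta$ has no real zeros when $y=x$, and so none when $y$ is near $x$. For a function $f$ with values in the complexification of a real vector space, we write $f^\dagger(t)=\overline{f(\bar t)}$, and we call $f$ \emph{real} if $f^\dagger=f$. A real rational function with no poles in the closed upper half-plane is a polynomial.

\begin{lemma}\label{gauge}
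There is a unique $\fr p$-valued rational function $\Xi(t)$ such that $n(t)=\exp\ad\Xi(t)$ satisfies
\begin{equation}\label{E:gauge}
n(t)^{-1}L(t)=L(t)+Z .
\end{equation}
We have $n(\infty)=1$, and $n=1$ when $Z=0$. There is an integer $k$ such that $\Delta^kn$ and $\Delta^kn^{-1}$ are polynomial in $(t,y,Z)$.
\end{lemma}

\begin{proof}
Equation \ref{E:gauge} is equivalent to
\begin{equation}\label{E:rec}
\Xi=(\ad L)^{-1}\Bigl(Z-\sum_{j\ge2}\frac{(-\ad\Xi)^{j-1}}{j!}[L,\Xi]\Bigr),
\end{equation}
in which the sum is finite. The operator $\ad L$ preserves each $\s_r$. The $\s_r$-component of the sum involves only components of $\Xi$ in $\s_{r'}$ with $r'<r$. So Equation \ref{E:rec} determines the components of $\Xi$ one after another. On $\fr p$, the operator $(\ad L)^{-1}$ is a polynomial divided by $\Delta$, and it is $O(t^{-2})$ at infinity. By induction, $\Xi$ is a polynomial divided by a power of $\Delta$, is $O(t^{-2})$, and vanishes when $Z=0$. The claims about $n$ follow because $\ad\Xi$ is nilpotent.
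\end{proof}

Let $D=(\Delta\Delta^\dagger)^k$. Write $D=D_+D_+^\dagger$, where $D_+$ is monic with all its zeros in the upper half-plane. The two factors are coprime, and the Jacobian of the multiplication of monic polynomials is their resultant, up to sign. So the coefficients of $D_+$ are algebraic functions of $y$.

\begin{lemma}[Factorisation]\label{factor}
For $(y,Z)$ near $(x,0)$ there is a unique function
\[
\gamma(t)=1+U(t)/D(t),\qquad U\in\mathrm{End}(\s)[t],\quad\deg U<\deg D,
\]
such that $\psi=n^{-1}\gamma$ has no poles in the upper half-plane. The coefficients of $U$ are found by solving a finite linear system, and they are algebraic functions of $(y,Z)$. The matrix $\psi(t)$ is invertible on the closed upper half-plane, and $\gamma(t)$ is an automorphism of $\s$ for real $t$.
\end{lemma}

\begin{proof}
\emph{Uniqueness and algebraicity.} The condition on $\psi$ is
\begin{equation}\label{E:linear}
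(Dn^{-1})(D+U)\equiv0\pmod{D_+^2}.
\end{equation}
This is an inhomogeneous linear system for the real coefficients of $U$, and it depends algebraically on $(y,Z)$. When $Z=0$ it says that $D_+$ divides $U$. Since $U$ is real, $D$ then divides $U$, and so $U=0$. Thus the matrix of the system is injective at $(x,0)$, and one of its maximal minors is nonzero near that point. The system therefore has at most one solution, which is given by Cramer's rule for that minor whenever it exists.

\emph{Existence.} We use the classical factorisation of matrix functions close to the identity \cite{GK58}. Let $\mathcal W$ be the Banach algebra of $\mathrm{End}(\s_\CC)$-valued functions on $\R\cup\{\infty\}$ that vanish at $\infty$ and have absolutely convergent Fourier series in $\zeta=(t-i)/(t+i)$. It is the direct sum of the closed subalgebras $\mathcal W_+$ and $\mathcal W_-$ of functions extending holomorphically to the upper and lower half-planes. By the inverse function theorem, every $M\in1+\mathcal W$ close to $1$ is uniquely of the form $\psi_-\psi_+^{-1}$ with $\psi_\pm\in1+\mathcal W_\pm$ close to $1$. These factors are invertible on the corresponding closed half-planes.

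Take $M=(n^\dagger)^{-1}n$. As $(y,Z)\to(x,0)$, Lemma \ref{gauge} shows that $M\to1$ uniformly on a fixed annulus around $|\zeta|=1$. Hence $M-1\to0$ in $\mathcal W$, and $M$ can be factorised. From $M^\dagger=M^{-1}$ we get $M=\psi_+^\dagger(\psi_-^\dagger)^{-1}$, so uniqueness gives $\psi_-=\psi_+^\dagger$. On the real line we thus have
\[
\gamma:=n\psi_+=n^\dagger\psi_+^\dagger .
\]
The two expressions continue $\gamma$ to a real meromorphic function on the Riemann sphere. We have $\gamma(\infty)=1$, and $D\gamma$ has no finite poles. So $\gamma$ has the required form, and $\psi=\psi_+$.

\emph{Automorphisms.} For $\xi,\eta\in\s$, the rational function $\gamma^{-1}[\gamma\xi,\gamma\eta]$ is real. Since $n$ is an automorphism of $\s_\CC$, it equals $\psi^{-1}[\psi\xi,\psi\eta]$, and so has no poles in the closed upper half-plane. It is therefore a polynomial. It tends to $[\xi,\eta]$ at infinity, so it is constant.
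\end{proof}

The Banach algebra serves only to show that Equation \ref{E:linear} is consistent. It plays no part in computing $\gamma$.

We identify $\s_\CC$ with its algebra of derivations. For large $t$ we can then write
\[
\gamma(t)=\exp\bigl(a_1t^{-1}+a_2t^{-2}+\cdots\bigr),\qquad a_j\in\s,
\]
and $a_1$ is the coefficient of $t^{\deg D-1}$ in $U$. Let $G_\s\subset G$ be the connected subgroup with Lie algebra $\s$.

\begin{proposition}\label{elliptic}
Let $F(\nu,Z)$ be the element of $G_\s$ near $e$ that acts on $\s$ as $\gamma(0)$. Let $\Lambda(\nu,Z)$ be the component of $a_1$ in $\q$ along $\fr l$. Then $F$ and $\Lambda$ satisfy the hypotheses of Lemma \ref{param}, with $X=\fr p$ and $W=\q$. Hence the elliptic block of $\s$ has a constructive frame with values in $G_\s$. This frame is algebraic if $G$ is a matrix group.
\end{proposition}

\begin{proof}
The group $C$ acts on $\s$ by automorphisms fixing $x$ and $x_e$. The uniqueness in Lemmas \ref{gauge} and \ref{factor} shows that $F$ and $\Lambda$ are equivariant, and that $F=e$ and $\Lambda=0$ when $Z=0$.

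\emph{The two-form.} Let $d$ denote the differential in the parameters, with $t$ fixed, and consider
\[
\phi(t)=\kappa\bigl(L(t),\,d\gamma\,\gamma^{-1}\bigr).
\]
Evaluated on any tangent vector to the parameter space, this is a real rational function of $t$. Substitute $\gamma=n\psi$. The form $dn\,n^{-1}$ takes values in $\fr p$, which is $\kappa$-orthogonal to $L(t)$. By Equation \ref{E:gauge},
\[
\phi(t)=\kappa\bigl(n^{-1}L,\,d\psi\,\psi^{-1}\bigr)=\kappa\bigl(L+Z,\,d\psi\,\psi^{-1}\bigr).
\]
By Equation \ref{E:linear}, $(D_+^\dagger)^2\psi$ is a polynomial in $t$ depending analytically on the parameters. So $d\psi$ has no poles in the closed upper half-plane, and by Lemma \ref{factor} neither has $\psi^{-1}$. It follows that \emph{$\phi$ is a polynomial in $t$}.

The value of a polynomial at $0$ is the constant term of its expansion at infinity. Since
\[
d\gamma\,\gamma^{-1}=t^{-1}da_1+t^{-2}\bigl(da_2+\tfrac12[a_1,da_1]\bigr)+O(t^{-3}),
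\]
we obtain
\begin{equation}\label{E:key}
\la\nu,dF\,F^{-1}\ra=\phi(0)=d\,\kappa(x_e,a_2)+\tfrac12\kappa(x_e,[a_1,da_1]).
\end{equation}
The bilinear form $\kappa(x_e,[\cdot,\cdot])$ vanishes when either argument lies in $\fr l$. So $a_1$ may be replaced by $\Lambda$ in the last term, and $d\la\nu,dF\,F^{-1}\ra$ is the pull-back by $\Lambda$ of a constant form.

\emph{The derivatives.} Fix $y=x$, and let a dot denote the derivative at $0$ in the direction $Z$. Equation \ref{E:rec} gives $\dot\Xi=(t^2+T)^{-1}(\ad x_e)^{-1}Z$. Let $P$ be the square root of $T$ whose eigenvalues have positive real part, and put $Z_1=(2iP)^{-1}(\ad x_e)^{-1}Z$. Then
\[
\dot\Xi=(t-iP)^{-1}Z_1-(t+iP)^{-1}Z_1 .
\]
Call the first term $f(t)$. Its poles lie in the upper half-plane, and those of the second term lie in the lower one. Since $\dot\gamma=\dot\Xi+\dot\psi$, the real rational function $\dot\gamma-f-f^\dagger$ has no poles in the closed upper half-plane. It vanishes at infinity, so $\dot\gamma=f+f^\dagger$. Evaluating at $t=0$, and taking the coefficient of $t^{-1}$ at infinity, gives
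\[
F'(Z)=iP^{-1}Z_1+\overline{iP^{-1}Z_1},\qquad \Lambda'(Z)=Z_1+\overline{Z_1}.
\]
Both are real isomorphisms from $\fr p$ to $\q$.

Finally, $\gamma(0)$ and $a_1$ are algebraic by Lemma \ref{factor}. If $G$ is a matrix group then $G_\s$ is semialgebraic, so the local inverse of $\Ad:G_\s\to\mathrm{Aut}(\s)$ is algebraic too.
\end{proof}

\head{Triangular Momenta} We say that $\mu$ is \emph{triangular} relative to $C$ if
\[
\g=\g_\mu\oplus\q_1\oplus\dots\oplus\q_r\qquad(r\ge0),
\]
where each $\q_j$ is either a real block contained in $\g(\q_1\oplus\dots\oplus\q_{j-1})$, or the elliptic block of a $C$-invariant semisimple subalgebra of $\g(\q_1\oplus\dots\oplus\q_{j-1})$. For $j=1$ this algebra is $\g$.

\begin{proposition}\label{triangular}
In each of the following cases, $\mu$ is triangular relative to every compact subgroup $C\subset G_\mu$, with $r\le2$.
\begin{enumerate}
\item[(i)] The Lie algebra $\g$ is reductive.
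\item[(ii)] $G=R\ltimes V$ for a representation $V$ of a Lie group $R$, and $\mu|_V$ has compact isotropy group in $R$.
\item[(iii)] $G_\mu=G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $\s=[\g,\g]$, with $x$ and $\fr l$ as above, and let $\q_1$ be its elliptic block. Since $[\fr l,\q_1]\subset\q_1\subset\ker\mu$, we have $\fr l\subset\g(\q_1)$.

Split $\fr l=\fr l_-\oplus\fr l_0\oplus\fr l_+$ according to the sign of the eigenvalues of $\ad x_h$. The algebra $\fr l_0$ is the centraliser in $\s$ of the semisimple element $x_e+x_h$. So it is reductive, and its derived algebra contains $x_n$. Choose a $C$-fixed triple $(x_n,h,f)$ in that derived algebra. Let $\fr l_0(j)$ be the $j$-eigenspace of $\ad h$ in $\fr l_0$, and let $d_j$ be its dimension. Put
\[
\q_2=\fr l_-\oplus\fr l_+\oplus[f,\fr l_0],\qquad
\n=\fr l_-\oplus\bigoplus_{j\le-1}\fr l_0(j),\qquad
\n'=\fr l_-\oplus\bigoplus_{j\le-2}\fr l_0(j).
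\]
These spaces are $C$-invariant. By the representation theory of $\fr{sl}_2$, we have $\n\subset\q_2$, and $[f,\fr l_0]$ is a complement in $\fr l_0$ to the centraliser of $x_n$. That centraliser, together with the centre of $\g$, spans $\g_\mu$. Hence $\g=\g_\mu\oplus\q_1\oplus\q_2$. As $\q_2$ is $\omega_\mu$-orthogonal to $\q_1$, it is a block.

Clearly $[\n,\n]\subset\n'$. The space $[\n,\n']$ lies in $\fr l_-\oplus\bigoplus_{j\le-3}\fr l_0(j)$, which is $\kappa$-orthogonal to $x\in\fr l_0(0)\oplus\fr l_0(2)$. So $\n'\subset\n^\omega$. Finally, $\dim\fr l_+=\dim\fr l_-$ and $d_j=d_{-j}$, whence
\[
\dim\q_2=2\dim\fr l_-+\dim\fr l_0-d_0-d_1=\dim\n+\dim\n' .
\]
Thus $\n'=\n^\omega$, and $\q_2$ is real.

(ii) Let $p=\mu|_V$. The compact group $C$ acts affinely on $G/R\cong V$, so it has a fixed point there. After conjugating $R$ by an element of $V$, we may assume that $C\subset R$, and hence $C\subset R_p$. Let $V_0=(\fr r\cdot p)^\circ$, and choose $R_p$-invariant splittings $\fr r=\fr r_p\oplus\fr y$ and $V=V_0\oplus V_1$.

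The form $\omega_\mu(\xi,v)=\la p,\xi\cdot v\ra$ pairs $\fr y$ and $V_1$ nondegenerately. Since $\Ad_v\xi=\xi-\xi\cdot v$, there is a unique $v\in V_1$ such that $\mu$ vanishes on $\Ad_v\fr y$. By uniqueness, $C$ fixes $v$. After conjugating $R$ by $v$, we may therefore assume also that $\mu|_{\fr y}=0$.

Now $\q_1=\fr y\oplus V_1$ is a real block, with $\n=\n^\omega=V_1$, and $\fr r_p\subset\g(\q_1)$. Let $\q_2$ be the elliptic block of the compact semisimple algebra $\s=[\fr r_p,\fr r_p]$, in which $x=x_e$. A complement to $\q_1\oplus\q_2$ is spanned by $V_0$ and the centraliser of $x$ in $\fr r_p$. This complement is $\omega_\mu$-orthogonal to each of $\fr r_p$, $\fr y$ and $V$. Since $\q_1\oplus\q_2$ is a block, the complement equals $\g_\mu$.

(iii) Take $r=0$.
\end{proof}

Case (ii) covers all momenta of the Euclidean groups, and the momenta of positive mass of the Poincar\'e group.

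By \emph{the algebraic case} we mean that $G$ is a semialgebraic matrix group and that the subspace $\n$ of each real block consists of nilpotent matrices. The second condition is automatic in (i). Indeed, $\ad\n$ lowers the joint eigenvalues of $(\ad x_h,\ad h)$ in lexicographic order, and $\ad$-nilpotent elements of a semisimple matrix algebra are nilpotent. The condition holds in (ii) when $V$ is unipotent, as it is in the usual affine representations. It is vacuous in (iii).

The groups $G(\q_1\oplus\dots\oplus\q_{j-1})$ are semialgebraic when $G$ is. Applying Proposition \ref{real} or \ref{elliptic} to each $\q_j$, and combining the results by Lemma \ref{stages}, we arrive at the following.

\begin{theorem}\label{frame}
If $\mu$ is triangular relative to $C$, then the complement $\q=\q_1\oplus\dots\oplus\q_r$ to $\g_\mu$ has a constructive frame $E$. In the algebraic case, $E$ is algebraic.
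\end{theorem}

\begin{corollary}\label{weinstein}
Let $G$ be a semialgebraic matrix group with reductive Lie algebra. Let $\mu\in\g^*$ be arbitrary, and let $C\subset G_\mu$ be compact. Then $(\nu,\lambda)\mapsto\Ad^*_{E(\nu,\lambda)}\nu$ is a $C$-equivariant algebraic Poisson isomorphism from a neighbourhood of $(\mu,0)$ in the product of the transversal $S_\q$ with $(\q,-\omega_\mu)$ onto a neighbourhood of $\mu$ in $\g^*=T^*G/G$.
\end{corollary}

\begin{proof}
The derivative $(\dot\nu,\dot\lambda)\mapsto\dot\nu+\ad^*_{\dot\lambda}\mu$ is invertible. By Lemma \ref{theta}, $\Theta$ is therefore a $G$-equivariant symplectomorphism from an open subset of the symplectic product $(G\times S_\q)\times\q$ onto an open subset of $T^*G$. Now take the quotient by $G$.
\end{proof}

\begin{remark}
Smooth equivariant splittings of Poisson manifolds are constructed in \cite{MZ06,FM17}, using flows. Setting $\nu=\mu$ in the corollary gives $G_\mu$-equivariant algebraic Darboux coordinates on every coadjoint orbit of a compact group. Formulas of this kind are well known for Hermitian symmetric orbits; see \cite{DL08}.
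\end{remark}

\section{The slice theorem}\label{slice}

We return to the setting of Proposition \ref{unroll}. Let $C=K\cap G_\mu$, so that $H=C_\alpha$. Assume that $\mu$ is triangular relative to $C$. Take $\q$ and $E$ from Theorem \ref{frame}, and choose $\fr m$ as in Equation \ref{E:split}.

To pass from $E$ to a tube, we correct a point of $T^*(G\times A)$ in isotropic directions until it lies in $J_K^{-1}(0)$. This combines Schmah's correction in $A$ \cite[Section 5]{Sch07} with the idea behind the restricted $G$-tubes of \cite{RT17}. We give a full proof, since our complement $\q$ is dictated by Section \ref{blocks} and need not be adapted to $\fr k$.

Let $\fr k_\q$ be the projection of $\fr k$ to $\q$ along $\g_\mu$. It is $C$-invariant, and it is isotropic because $\mu|_{\fr k}=0$. Choose a $C$-invariant complex structure $I$ on $\q$ compatible with $\omega_\mu$. Let $\fr u=I\fr k_\q$, and let $\fr o$ be the $\omega_\mu$-orthogonal of $\fr k_\q\oplus\fr u$ in $\q$. Then $\fr u$ is isotropic and dual to $\fr k_\q$, and $\fr o$ is symplectic.

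Let $B=(\fr c\cdot\alpha)^\circ\subset A$, let $B^\perp$ be its orthogonal complement, and identify $B^*$ with $(B^\perp)^\circ\subset A^*$. All these spaces are $H$-invariant, and
\begin{equation}\label{E:dims}
\dim\fr u=\dim\fr k-\dim\fr c,\qquad\dim B^\perp=\dim\fr c-\dim\fr h .
\end{equation}
We take
\[
N=\fr o\oplus B\oplus B^*,
\]
with $\omega_N$ equal to $-\omega_\mu$ on $\fr o$ plus the canonical form on $T^*B$. This agrees with the description of the symplectic normal space in \cite{PRS08}.

Given $\rho\in\fr m^*$, $v=(\lambda,b,\beta)\in N$ and $(u,c)\in\fr u\oplus B^\perp$, all small, put $\nu=\mu+\rho+J_N(v)\in S_\q$ and
\begin{equation}\label{E:sigma}
\sigma=\bigl(g\,E(\nu,\lambda+u),\ \Ad^*_{E(\nu,\lambda+u)}\nu,\ b+c,\ \alpha+\beta\bigr)\in T^*(G\times A).
\end{equation}
Note that $J_K(\sigma)$ does not depend on $g$.

\begin{lemma}\label{correct}
For $(\rho,v)$ near $0$, the equation $J_K(\sigma)=0$ has a unique solution $(u,c)$ near $0$. The solution is a constructive $H$-equivariant function of $(\rho,v)$, and it is algebraic if $E$ is.
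\end{lemma}

\begin{proof}
Let $\eta\in\fr h$. By Equation \ref{E:moment},
\[
\la J_K(\sigma),\eta\ra=-\la\nu,\eta\ra-\tfrac12\omega_\mu([\eta,\lambda+u],\lambda+u)+\la\alpha+\beta,\eta\cdot(b+c)\ra .
\]
The terms containing $u$ vanish, since $\fr u$ is invariant, isotropic and orthogonal to the invariant space $\fr o$. Those containing $\alpha$ vanish since $H$ fixes $\alpha$. Also $\la\beta,\eta\cdot c\ra=0$. What remains is $\la J_N(v)-\nu,\eta\ra$, which is zero because $\mu$ and $\rho$ vanish on $\fr h$. So $J_K(\sigma)$ takes values in $(\fr k/\fr h)^*$.

At the origin, $J_K(\sigma)$ vanishes. Its derivative there with respect to $(u,c)$ sends $(u,c)$ to the linear form
\[
\xi\longmapsto-\omega_\mu(u,\xi)+\la\alpha,\xi\cdot c\ra,\qquad\xi\in\fr k .
\]
Suppose this form is zero. Taking $\xi\in\fr c$ gives $c\in B\cap B^\perp$, so $c=0$. Then $u$ is orthogonal to $\fr k_\q$, so $u=0$. By Equation \ref{E:dims}, the derivative is an isomorphism onto $(\fr k/\fr h)^*$. The implicit function theorem gives the solution, and uniqueness makes it equivariant.
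\end{proof}

Substituting this solution makes $\sigma$ a map from $G\times\mathcal U$ into $J_K^{-1}(0)$, where $\mathcal U$ is an $H$-invariant neighbourhood of $0$ in $\fr m^*\oplus N$.

\begin{theorem}[Cotangent Bundle Slice Theorem]\label{main}
Let $G$ act properly on $Q$ and by cotangent lifts on $T^*Q$. Let $z\in T_q^*Q$ have momentum $\mu$ and isotropy group $H$. Suppose that $\g$ is reductive, or more generally that $\mu$ is triangular relative to $G_q\cap G_\mu$, as it is in each case of Proposition \ref{triangular}. Let $E$ be the frame of Theorem \ref{frame}, and let $(u,c)$ be as in Lemma \ref{correct}. Then, for $\mathcal U$ small enough, the map
\begin{align*}
\tau:G\times_H\mathcal U&\longrightarrow T^*Q,\\
[g,\rho,\lambda,b,\beta]&\longmapsto\Pi\bigl(g\,E(\nu,\lambda+u),\ \Ad^*_{E(\nu,\lambda+u)}\nu,\ b+c,\ \alpha+\beta\bigr),
\end{align*}
where $\nu=\mu+\rho+J_N(\lambda,b,\beta)$, is a symplectic tube around $z$.

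The maps $E$, $u$ and $c$ are constructive, so $\tau$ is constructive up to the Riemannian exponential in $\Pi$. In the algebraic case, which includes every momentum of every semialgebraic matrix group with reductive Lie algebra, $E$, $u$ and $c$ are algebraic.
\end{theorem}

\begin{proof}
The map $\sigma$ is equivariant for left multiplication by $G$ and for the twist action of $H$. By Proposition \ref{unroll}, $\tau$ is well defined and $G$-equivariant, and $\tau[e,0]=z$.

By Lemma \ref{theta}, $\sigma$ pulls the canonical form of $T^*(G\times A)$ back to
\[
-d\la\nu,g^{-1}dg\ra-(\lambda+u)^*\omega_\mu+\sum_i d(b+c)^i\wedge d\beta_i .
\]
We may delete $u$, because $\fr u$ is isotropic and orthogonal to $\fr o$. We may delete $c$, because $B^*$ annihilates $B^\perp$. The result is the form (\ref{E:model}), so $\tau$ is symplectic. By Equation \ref{E:dims},
\[
\dim N=\dim\q+2\dim A-2(\dim\fr k-\dim\fr h).
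\]
Hence the domain of $\tau$ has dimension $2(\dim G-\dim K+\dim A)=\dim T^*Q$, and $\tau$ is a local diffeomorphism when $\mathcal U$ is small.

Suppose $\tau$ fails to be injective for arbitrarily small $\mathcal U$. By equivariance, there are distinct points $[g_j,w_j]$ and $[e,w_j']$ with the same image, where $w_j,w_j'\to0$. By properness, a subsequence of $(g_j)$ converges. Its limit fixes $z$, so it lies in $H$. Along this subsequence both points tend to $[e,0]$, which contradicts the injectivity of $\tau$ near that point.

The last two assertions follow from Theorem \ref{frame} and Lemma \ref{correct}.
\end{proof}

\begin{remark}
If $G_\mu=G$, then $\q=0$ and $E=e$, and the equation for $c$ is linear. Its solution is the term written with $\Gamma^*_\delta$ in \cite{Sch07}, so $\tau$ is Schmah's tube. If $\dim K=\dim H$, for instance if $G$ acts freely on $Q$, then $u=c=0$.
\end{remark}

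\begin{corollary}\label{linear}
Let a compact matrix group $G$ act linearly on $\R^n$. Around every point of $T^*\R^n$ there is a symplectic tube $\tau$ such that $(g,w)\mapsto\tau[g,w]$ is algebraic.
\end{corollary}

\begin{proof}
The group is semialgebraic, its Lie algebra is reductive, and its representations are polynomial. Take $\mathcal U$ to be a ball, and use a constant invariant metric, so that $s(g,a)=g\cdot(q+a)$. Then $\Pi$ is defined by a uniquely solvable linear system with polynomial coefficients, so it is algebraic.
\end{proof}

\head{Nilpotent groups} Schmah and Stoica \cite{SS15} doubt that tubes can be constructed for all Lie groups. The next result supports this view, although it is not a proof of impossibility. It shows that the algebraic problem for nilpotent groups contains a problem with no symmetry at all.

\begin{proposition}\label{nilpotent}
For all $m$ and $k$ there are a unipotent matrix group $G$ and a momentum $\mu\in\g^*$ with the following property. If the left action of $G$ on $T^*G$ has an algebraic tube around $(e,\mu)$, then every closed two-form on $\R^{2m}$ with polynomial coefficients of degree at most $k$ has algebraic Darboux coordinates near each point where it is nondegenerate.
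\end{proposition}

\begin{proof}
Let $W=\R^{2m}$, and let $\mathcal Z$ be the vector space of these closed forms. Define a nilpotent Lie algebra $\g=W\oplus\mathcal Z^*$, with $\mathcal Z^*$ an abelian ideal, by
\[
[w,w'](\Omega)=-\Omega|_0(w,w'),\qquad[\zeta,w](\Omega)=\zeta(\partial_w\Omega),
\]
for $w,w'\in W$, $\zeta\in\mathcal Z^*$ and $\Omega\in\mathcal Z$. The Jacobi identity follows from $d\Omega=0$. Let $G$ be the corresponding unipotent group. Let $\mu=(0,\Omega_0)\in W^*\times\mathcal Z$, where $\Omega_0$ is a constant symplectic form. Then $\g_\mu=\mathcal Z^*$.

For $\Omega\in\mathcal Z$, let $M_\Omega$ be $W\times W^*$ with the form $dx\wedge dp+\Omega$. A polynomial shift of $p$ makes this form constant. The map $J(x,p)=(p,\Omega(x+\cdot))\in\g^*$ satisfies $\{J_\xi,J_\eta\}=J_{[\xi,\eta]}$, and its components have polynomial flows. So it is an equivariant momentum map for a polynomial action of $G$ on $M_\Omega$.

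The complement $\q$ used in the given tube is the graph of a linear map $\ell:W\to\mathcal Z^*$. Hence $\Sigma=J^{-1}(S_\q)$ is the graph of the one-form $\theta_\Omega$ given by
\[
\la\theta_\Omega(x),w\ra=-\ell(w)\bigl(\Omega(x+\cdot)-\Omega_0\bigr).
\]
The form induced on $\Sigma\cong W$ is $\Omega-d\theta_\Omega$. The map $\Omega\mapsto d\theta_\Omega$ is linear and lowers degrees, so $\Omega\mapsto\Omega-d\theta_\Omega$ is an automorphism of $\mathcal Z$ fixing $\Omega_0$. Any germ as in the statement can be brought arbitrarily close to $\Omega_0$ by an affine change of variables and multiplication by a positive constant. It thus suffices to find algebraic Darboux coordinates on $\Sigma$ near $x=0$, for all $\Omega$ close to $\Omega_0$.

The tube is equivariant and intertwines the momentum maps. So it has the form $(g,\nu,v)\mapsto(gE,\Ad_E^*\nu)$, where $E(\nu,v)$ is algebraic and $d\la\nu,dE\,E^{-1}\ra=-\omega_N$. The action map $G\times M_\Omega\to M_\Omega$ pulls the symplectic form $\omega$ back to $\omega-d\la J,g^{-1}dg\ra$. Hence $(y,v)\mapsto E(J(y),v)^{-1}\cdot y$ is an algebraic local symplectomorphism from $\Sigma\times(N,-\omega_N)$ to $M_\Omega$.

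This product therefore has algebraic Darboux coordinates. Use them to identify it, near the base point, with its tangent space $T\Sigma\oplus N$ at that point. Write $N=N_0\oplus N_1$ with $N_0$ and $N_1$ Lagrangian. The submanifold $\Sigma\times N_0$ meets the linear subspace $T\Sigma\oplus N_1$ transversally, in a manifold tangent to $T\Sigma$. The projections of this manifold to $\Sigma$ and to $T\Sigma$ are both algebraic local symplectomorphisms, and together they give the required coordinates.
\end{proof}

\head{Example (special unitary groups)} Let $G=SU(m+1)$. Identify $\g^*$ with the Hermitian matrices modulo scalars, by $\la\nu,\xi\ra=\mathrm{Im}\tr(\nu\xi)$. Let $\mu=\diag(P_0^2,0)$, where $P_0$ is a positive definite $m\times m$ matrix, and let $C=G_\mu$. Let $\q$ be the block formed by the off-diagonal entries of the last row and column. Points of $S_\q$ near $\mu$ have the form $\nu=\diag(P^2,0)$ with $P$ positive definite. For $w\in\CC^m$ with $ww^*<P^2$, put
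\[
P_w=(P^2-ww^*)^{1/2},\qquad\delta=\frac{\det P_w}{\det P},\qquad
F(\nu,w)=\begin{pmatrix}P^{-1}P_w&P^{-1}w\\-\delta\,w^*P_w^{-1}&\delta\end{pmatrix}.
\]
This formula is suggested by carrying out the factorisation in the defining representation, with $L(t)=\diag(P^2+t^2,0)$. We verify it directly.

The identity $1+w^*P_w^{-2}w=\delta^{-2}$ shows that $F\in SU(m+1)$. Let $F_1$ consist of the first $m$ rows of $F$, and let $\Phi=PF_1=(P_w,w)$. Computing $\tr(d\Phi\,\Phi^*)$ in two ways gives
\[
\tr(dP\,P)+\tr(P^2\,dF_1\,F_1^*)=\tr(dP_w\,P_w)+w^*dw .
\]
The first term on each side is real, so
\[
\la\nu,dF\,F^{-1}\ra=\mathrm{Im}(w^*dw).
\]
The map $F$ is equivariant, and $F'(w)$ is the element of $\q$ whose last column begins with $P_0^{-1}w$. So Lemma \ref{param} applies with $\Lambda=w$, and $F$ becomes a frame after a linear change of variable.

The subgroup $SU(m)$ preserves $S_\q$. By Lemma \ref{stages}, a product of $m$ such matrices therefore gives a frame at any regular momentum of $SU(m+1)$. For $m=1$ the upper right entry of $F$ has modulus $|w|/P$, which accounts for the arcsine in the $SO(3)$ tube of \cite{SS15}.

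For $SU(3)$, the remaining nonzero momenta are conjugate to $\pm\diag(r,r,0)$ with $r>0$. They need only one factor, since $E(-\nu,\lambda)$ is a frame at $-\mu$ whenever $E$ is one at $\mu$. The square root of a positive $2\times2$ matrix is expressible in radicals. Thus every free cotangent-lifted action of $SU(3)$ has, around every point, a tube given in radicals up to the Riemannian exponential.

\section{Conclusion}

We have constructed symplectic tubes for proper cotangent-lifted actions at all momenta of reductive and Euclidean groups, with no assumption on isotropy (Theorem \ref{main}). The construction needs at most two stages on the group, followed by one correction for the isotropy. In the stage that handles compact groups, Moser's differential equation is replaced by the linear system (\ref{E:linear}) and the inversion in Lemma \ref{param}. For semialgebraic matrix groups with reductive Lie algebra all the steps are algebraic, which gives the normal forms of Corollaries \ref{weinstein} and \ref{linear}.

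Several questions remain. We have not determined the largest domain on which the tubes are defined and injective. We do not know which compact groups admit frames in radicals at every momentum. For general groups we do not know whether algebraic tubes exist. By Proposition \ref{nilpotent}, a single polynomial symplectic form without algebraic Darboux coordinates would show that they need not.

\begin{thebibliography}{Marl85}

\bibitem[BL97]{BL97} L. Bates and E. Lerman, Proper group actions and symplectic stratified spaces, \emph{Pacific J. Math.} 181 (1997).

\bibitem[BCR98]{BCR98} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 7--9}, Springer, 2005.

\bibitem[DL08]{DL08} A. J. Di Scala and A. Loi, Symplectic duality of symmetric spaces, \emph{Adv. Math.} 217 (2008).

\bibitem[FM17]{FM17} P. Frejlich and I. M\u{a}rcu\c{t}, The normal form theorem around Poisson transversals, \emph{Pacific J. Math.} 287 (2017); arXiv:1306.6055.

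\bibitem[GG02]{GG02} W. L. Gan and V. Ginzburg, Quantization of Slodowy slices, \emph{Int. Math. Res. Not.} (2002), no.~5.

\bibitem[GK58]{GK58} I. C. Gohberg and M. G. Krein, Systems of integral equations on a half line with kernels depending on the difference of arguments, \emph{Uspekhi Mat. Nauk} 13 (1958).

\bibitem[GS84]{GS84} V. Guillemin and S. Sternberg, A normal form for the moment map, in \emph{Differential Geometric Methods in Mathematical Physics}, Reidel, 1984.

\bibitem[KP97]{KP97} I. M. Krichever and D. H. Phong, On the integrable geometry of soliton equations and $N=2$ supersymmetric gauge theories, \emph{J. Differential Geom.} 45 (1997).

\bibitem[Marl85]{Marl85} C.-M. Marle, Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 43 (1985).

\bibitem[MZ06]{MZ06} E. Miranda and N. T. Zung, A note on equivariant normal forms of Poisson structures, \emph{Math. Res. Lett.} 13 (2006); arXiv:math/0510523.

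\bibitem[OR04]{OR04} J.-P. Ortega and T. S. Ratiu, \emph{Momentum Maps and Hamiltonian Reduction}, Birkh\"auser, 2004.

\bibitem[Ped88]{Ped88} N. V. Pedersen, On the symplectic structure of coadjoint orbits of (solvable) Lie groups and applications I, \emph{Math. Ann.} 281 (1988).

\bibitem[PRS08]{PRS08} M. Perlmutter, M. Rodr\'{\i}guez-Olmos and M. E. Sousa-Dias, The symplectic normal space of a cotangent-lifted action, \emph{Differential Geom. Appl.} 26 (2008); arXiv:math/0501207.

\bibitem[RT17]{RT17} M. Rodr\'{\i}guez-Olmos and M. Teixid\'o-Rom\'an, The Hamiltonian tube of a cotangent-lifted action, \emph{J. Symplectic Geom.} 15 (2017); arXiv:1410.3697.

\bibitem[Sch07]{Sch07} T. Schmah, A cotangent bundle slice theorem, \emph{Differential Geom. Appl.} 25 (2007); arXiv:math/0409148.

\bibitem[SS15]{SS15} T. Schmah and C. Stoica, Normal forms for Lie symmetric cotangent bundle systems with free and proper actions, in \emph{Geometry, Mechanics, and Dynamics}, Springer, 2015; arXiv:1311.7447.

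\bibitem[ZS79]{ZS79} V. E. Zakharov and A. B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering II, \emph{Funct. Anal. Appl.} 13 (1979).

\end{thebibliography}

\noindent\textbf{Acknowledgment} \emph{Two techniques behind Proposition \ref{elliptic} are borrowed from the theory of integrable systems. Lemma \ref{factor} is a dressing construction in the manner of Zakharov and Shabat \cite{ZS79}. Equation \ref{E:key} compares symplectic potentials by a residue argument, in the manner of Krichever and Phong \cite{KP97}. We know of no earlier use of these techniques to construct symplectic tubes.}

\end{document}
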